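# A maximum-principle proof of Zhang's well-posedness theorem for fully nonlinear nonlocal critical parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of X. Zhang's theorem that $\partial_tu=F(t,x,u,\nabla u,-(-\Delta)^{1/2}u)$ has a unique global smooth solution. All derivative bounds come from the maximum principle and one elementary two-point inequality. No Hölder, Schauder or $L^p$ regularity theory for nonlocal equations is quoted. Our hypotheses are weaker than Zhang's.

## 1. The theorem and its background

Write $L=-(-\Delta)^{1/2}$, that is,
$$
Lg(x)=c_d\int_{\mathbb R^d}\frac{\delta_zg(x)}{|z|^{d+1}}\,dz,\qquad \delta_zg(x)=g(x+z)+g(x-z)-2g(x),
$$
with $c_d>0$. Let $F(t,x,u,w,q)$ be a measurable function on $[0,1]\times\mathbb R^d\times\mathbb R\times\mathbb R^d\times\mathbb R$, and put $F[u]=F(t,x,u,\nabla u,Lu)$. We study
$$
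\partial_tu=F[u],\qquad u(0)=\varphi. \tag{1}
$$
Since $F$ is only measurable in $t$, this means $u(t)=\varphi+\int_0^tF[u](s)\,ds$.

We assume that there are $a_0,\kappa_0>0$ and, for each $R>0$, a constant $C_R$ and a bounded function $h_R\ge0$ on $\mathbb R^d$, with the following properties.

* **(H1)** $F$ is smooth in $(x,u,w,q)$. It and each of its derivatives in these variables are bounded on every set $\{|u|,|w|,|q|\le R\}$.
* **(H2)** $|F(t,x,u,0,0)|\le\kappa_0(1+|u|)$.
* **(H3)** $F_q\ge a_0$ everywhere, and $F_q+|F_w|\le C_R$ when $|u|,|w|\le R$.
* **(H4)** $|F_u|\le C_R$ and $|F_x|\le C_R|w|+h_R(x)$ when $|u|\le R$.

A null set of exceptional times is harmless, since we may redefine $F=a_0q$ there.

Let $C_b^\infty$ be the space of smooth functions on $\mathbb R^d$ that are bounded together with each derivative. By Sobolev embedding, Zhang's space $\mathbb U^\infty$ is
$$
\mathbb U^\infty=\{g\in C_b^\infty:\ \nabla g\in W^{k,p}\text{ for all }k\ge0,\ 1<p<\infty\},
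$$
with the norms $\|g\|_\infty+\|\nabla g\|_{W^{k,p}}$. It embeds continuously in $C_b^\infty$.

**Theorem.** *Assume (H1)–(H4).*

*(a) For every $\varphi\in C_b^\infty$, problem (1) has a unique solution $u\in C([0,1];C_b^\infty)$, and*
$$
\sup_{t}\|u(t)\|_\infty\le e^{\kappa_0}(\|\varphi\|_\infty+\kappa_0). \tag{2}
$$

*(b) If also every $h_R$ is integrable and $\varphi\in\mathbb U^\infty$, then $u\in C([0,1];\mathbb U^\infty)$.*

This contains Zhang's main theorem [15, Theorem 1.1], which asserts existence, uniqueness and (2) in $C([0,1];\mathbb U^\infty)$. Zhang assumes the hypotheses of (b) and two further conditions:

* the first derivatives of $F_q$ and $F_w$ are bounded for $|u|,|w|\le R$, uniformly in $q$;
* $\nabla_x^jF$ satisfies growth and integrability bounds for every $j\ge2$.

### Previous results

Droniou and Imbert [8] obtained smooth solutions of fractional Hamilton–Jacobi equations with diffusion of order greater than one. At the critical order one, Silvestre [14] proved $C^{1,\alpha}$ regularity for Hamilton–Jacobi and Isaacs equations. His key step is a Hölder estimate for equations with bounded measurable coefficients, proved by a growth lemma and an iteration over scales.

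Zhang's proof quotes that estimate. It then develops $L^p$ maximal regularity with variable coefficients, using Littlewood–Paley theory, Cauchy processes and freezing of coefficients. Next it solves a quasilinear system for a candidate gradient, and uses a second linear system to show that the candidate is a gradient. A further iteration handles the dependence of $F$ on $u$.

Later, Chang-Lara and Dávila [2] extended the Hölder estimate. Dong, Jin and H. Zhang [7] proved Dini and Schauder estimates for concave equations and for linear equations with coefficients measurable in time. Such results offer another route to higher regularity, at the cost of quoting two regularity theories. I know of no published simplification of Zhang's proof.

### What is new

The main contribution is the proof. One linear estimate, Proposition 4, replaces both Silvestre's estimate and the $L^p$ or Schauder theory. It is used first with a small exponent, when the coefficients are merely bounded, and then with exponent $2/3$, when they are continuous. Because $2/3>1/2$, the second use controls derivatives of every order.

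Proposition 4 only propagates regularity from the initial datum, whereas Silvestre's theorem creates regularity. Propagation is all that is needed, and it has a much shorter proof. Beyond calculus, we use only Gronwall's lemma, the contraction principle, smoothing by the Gaussian heat kernel, and classical interpolation inequalities.

The ingredients have the following precedents.

* Two-point maximum principles are used by Ishii and Lions [9], in [1, 3] for nonlocal equations, and by Kiselev, Nazarov and Volberg [10] for critical dissipation.
* Beating a large critical drift with a small Hölder exponent is the idea of Constantin, Tarfulea and Vicol [4].
* Pairing the jumps $z$ and $z+e$ in Lemma 3 is an analytic form of the coupling used by Luo, Liang and Wang [11, 12].
* A one-sided bound on the fractional Laplacian at a contact point is used to handle a variable diffusion coefficient in [6].

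## 2. Preliminaries

For $0<\gamma<1$ let $[g]_\gamma=\sup_{x\ne y}|g(x)-g(y)|/|x-y|^\gamma$. For $s\ge0$, $C^s$ denotes the usual Hölder space of bounded functions, which is $C_b^s$ when $s$ is an integer.

For every $\ell>0$,
$$
\|\nabla g\|_\infty+\|Lg\|_\infty\le C_{d,\gamma}\big(\ell^{\gamma-1}[g]_\gamma+\ell^{\gamma}[\nabla g]_\gamma\big). \tag{3}
$$
For $\nabla g$, use $|z\cdot\nabla g|\le[g]_\gamma|z|^\gamma+[\nabla g]_\gamma|z|^{1+\gamma}$ with $|z|=\ell$. For $Lg$, use $|\delta_zg|\le2[g]_\gamma|z|^\gamma$ when $|z|>\ell$, and $|\delta_zg|\le2[\nabla g]_\gamma|z|^{1+\gamma}$ when $|z|\le\ell$.

Apply (3) to $g(\cdot+y)-g$ with $\ell=|y|$. The two seminorms are at most $|y|[\nabla g]_\gamma$ and $2[\nabla g]_\gamma$, so $[Lg]_\gamma\le C[\nabla g]_\gamma$. Since $L$ commutes with derivatives,
$$
L:C^{s+1}\to C^s\ \text{ is bounded for every noninteger }s>0. \tag{4}
$$

Let $T\le1$. Call a function $v$ on $[0,T]\times\mathbb R^d$ **regular** if $v(0)\in C_b^\infty$ and $v(t,x)=v(0,x)+\int_0^tg(s,x)\,ds$, where $g$ is measurable and $\sup_s\|g(s)\|_{C^k}<\infty$ for every $k$. We write $\partial_tv=g$. Spatial derivatives of regular functions are regular.

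The following standard envelope lemma deals with the lack of continuity in time.

**Lemma 1.** *Let $\Phi(t,\xi)=\Phi(0,\xi)+\int_0^tG(s,\xi)\,ds$ on $[0,T]\times\mathbb R^n$. Suppose that $\Phi(0,\cdot)$ is continuous and tends to $-\infty$ at infinity, and that $G$ is bounded, measurable, and Lipschitz in $\xi$ uniformly in $s$. Then $m(t)=\max_\xi\Phi(t,\xi)$ is Lipschitz, and for almost every $t$ we have $m'(t)=G(t,\xi)$ at every maximum point $\xi$.*

*Proof.* The maximum is attained, and $|m(t)-m(s)|\le|t-s|\sup|G|$. For almost every $t$, the derivative $m'(t)$ exists and $\partial_t\Phi(t,\xi)=G(t,\xi)$ for all rational $\xi$. By the Lipschitz bound, this identity then holds for all $\xi$. If $\xi$ is a maximum point at such a time $t$, the nonnegative function $m-\Phi(\cdot,\xi)$ vanishes at $t$, and so does its derivative. ∎

## 3. The linear estimate

In this section
$$
\mathcal A=\varepsilon\Delta+a(t,x)L+b(t,x)\cdot\nabla,
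$$
where $\varepsilon\ge0$ is constant, $a$ and $b$ are bounded, and $a\ge a_0$.

To make suprema attained we use $\psi(x)=(1+|x|^2)^{1/4}$. Its first and second derivatives are bounded and $[\psi]_{1/2}\le1$. Hence $\mathcal A\psi$ is bounded, by (3).

**Lemma 2 (maximum principle).** *If $v$ is regular and $|\partial_tv-\mathcal Av|\le\phi(t)$ with $\phi$ integrable, then*
$$
\|v(t)\|_\infty\le\|v(0)\|_\infty+\int_0^t\phi(s)\,ds.
$$

*Proof.* Apply Lemma 1 to $v-\eta\psi$, with $\eta>0$. At a maximum point $\mathcal A(v-\eta\psi)\le0$, so $m'\le\phi+\eta\sup|\mathcal A\psi|$ almost everywhere. Integrate and let $\eta\to0$. Then do the same for $-v$. ∎

The next lemma is the heart of the proof. In it, the gain from diffusion stays bounded below as $\gamma\to0$, while the loss from the variation of the coefficients carries a factor $\gamma$. Time is fixed and omitted.

**Lemma 3 (two-point inequality).** *There are $c_0,C_0>0$, depending only on $d$, with the following property. Let $0<\gamma\le2/3$ and $M>0$. Let $g_1,g_2$ be smooth and $O(|x|^{1/2})$ at infinity. Suppose that*
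$$
(x',y')\mapsto g_1(x')-g_2(y')-M|x'-y'|^\gamma
$$
*has a global maximum at $(x,y)$, where $r=|x-y|>0$. Then*
$$
\mathcal Ag_1(x)-\mathcal Ag_2(y)\le Mr^{\gamma-1}\Big(-c_0a_0+C_0\gamma\big(|a(x)-a(y)|+|b(x)-b(y)|\big)\Big).
$$

*Proof.* Put $e=(x-y)/r$, $\sigma=Mr^{\gamma-1}$, and
$$
A(z)=\frac{g_1(x+rz)-g_1(x)}{Mr^\gamma},\qquad B(z)=\frac{g_2(y+rz)-g_2(y)}{Mr^\gamma}.
$$
Then $Lg_1(x)=\sigma LA(0)$ and $Lg_2(y)=\sigma LB(0)$, and likewise for the gradients. Maximality says that
$$
A(z)-B(z')\le|e+z-z'|^\gamma-1\qquad\text{for all }z,z', \tag{5}
$$
with equality at $z=z'=0$. In particular, $D=B-A$ satisfies $D\ge0=D(0)$.

*Local terms.* We have $\nabla A(0)=\nabla B(0)=\gamma e$ and $\Delta D(0)\ge0$. So the terms $\varepsilon\Delta+b\cdot\nabla$ contribute at most $\sigma\gamma|b(x)-b(y)|$.

*The gain.* Using (5) twice,
$$
D(z)+D(z+e)=\big(B(z+e)-A(z)\big)+\big(B(z)-A(z+e)\big)\ge1+(1-2^\gamma)\ge2-2^{2/3}.
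$$
Since $D\ge0=D(0)$, it follows that
$$
LB(0)-LA(0)=2c_d\int\frac{D(z)}{|z|^{d+1}}\,dz\ge\frac{c_d}{2^{d+1}}\int_{|z|<1}\big(D(z)+D(z+e)\big)\,dz\ge c_0. \tag{6}
$$

*The loss.* By (5), both $A(z)+A(-z)$ and $-B(z)-B(-z)$ are at most
$$
|e+z|^\gamma+|e-z|^\gamma-2\le2\big((1+|z|^2)^{\gamma/2}-1\big)\le3\gamma\big((1+|z|^2)^{1/3}-1\big).
$$
The first inequality is concavity of $s^{\gamma/2}$. The second is $s^\theta-1\le\theta(s-1)$ with $\theta=3\gamma/2\le1$. The last expression is integrable against $|z|^{-d-1}$. Hence, for some $C_0=C_0(d)\ge1$,
$$
LA(0)\le C_0\gamma,\qquad -LB(0)\le C_0\gamma. \tag{7}
$$

Finally, with $a_*=\min\{a(x),a(y)\}$, write
$$
a(x)LA(0)-a(y)LB(0)=-a_*\big(LB(0)-LA(0)\big)+(a(x)-a_*)LA(0)-(a(y)-a_*)LB(0).
$$
By (6) and (7), this is at most $-c_0a_0+C_0\gamma|a(x)-a(y)|$. Multiply by $\sigma$ and add the local terms. ∎

**Proposition 4.** *Let $0<\gamma\le2/3$ and $0<\rho\le1$. Suppose that, for all $t$,*
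$$
\gamma\big(|a(t,x)-a(t,y)|+|b(t,x)-b(t,y)|\big)\le\frac{c_0a_0}{2C_0}\qquad\text{whenever }|x-y|\le\rho. \tag{8}
$$
*Then every regular $v$ satisfies*
$$
\sup_t\|v(t)\|_{C^\gamma}\le C\big(\|v(0)\|_{C^\gamma}+\sup|\partial_tv-\mathcal Av|\big),\qquad C=C(d,a_0,\rho). \tag{9}
$$

*Proof.* Let $K=\sup|\partial_tv-\mathcal Av|$, and take any
$$
M>[v(0)]_\gamma+2\rho^{-\gamma}\sup|v|+\frac{4K}{c_0a_0}.
$$
Lemma 2 gives $\sup|v|\le\|v(0)\|_\infty+K$, so it suffices to show that $[v(t)]_\gamma\le M$.

For $\eta>0$ put $g_1=v-\eta\psi$ and $g_2=v+\eta\psi$. Apply Lemma 1 to
$$
\Phi(t,x,y)=g_1(t,x)-g_2(t,y)-M|x-y|^\gamma.
$$
Its maximum satisfies $m(0)\le0$. If $m(t)>0$, the choice of $M$ forces $0<|x-y|<\rho\le1$ at every maximum point, so $|x-y|^{\gamma-1}\ge1$. For almost every such $t$, Lemma 3 and (8) give
$$
m'(t)=\partial_tv(t,x)-\partial_tv(t,y)\le-\tfrac12c_0a_0M+2K+2\eta\sup|\mathcal A\psi|.
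$$
For small $\eta$ the right side is negative. Thus the Lipschitz function $m$ has $m(0)\le0$ and $m'<0$ almost everywhere on $\{m>0\}$, which implies $m\le0$. Let $\eta\to0$. ∎

## 4. A priori bounds

For $0\le\varepsilon\le1$ consider
$$
\partial_tu=\varepsilon\Delta u+F[u],\qquad u(0)=\varphi\in C_b^\infty. \tag{10}
$$

**Proposition 5.** *Every regular solution of (10) on $[0,T]$ satisfies (2). Moreover, $\sup_t\|u(t)\|_{C^k}\le C_k$ for every $k$, where $C_k$ is independent of $\varepsilon$ and $T$.*

*Proof.* Constants in this proof depend only on $d$, $F$, $\varphi$ and the order of differentiation.

**Step 1: $u$ is bounded.** Write $F[u]=\bar aLu+\bar b\cdot\nabla u+F(t,x,u,0,0)$, where
$$
(\bar a,\bar b)=\int_0^1(F_q,F_w)(t,x,u,\theta\nabla u,\theta Lu)\,d\theta.
$$
These coefficients are bounded because $u$ is regular, and $\bar a\ge a_0$. Lemma 2, (H2) and Gronwall's lemma give $1+\|u(t)\|_\infty\le e^{\kappa_0t}(1+\|\varphi\|_\infty)$. This implies (2), since $e^{\kappa_0}-1\le\kappa_0e^{\kappa_0}$.

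**Step 2: $\nabla u$ is bounded.** Let $Z=(u,\nabla u,Lu)$. From now on derivatives of $F$ are evaluated at $(t,x,Z)$, and $\mathcal A$ has coefficients $a=F_q$ and $b=F_w$. Differentiating (10) gives
$$
(\partial_t-\mathcal A)\partial_iu=F_u\,\partial_iu+F_{x_i}. \tag{11}
$$
By Step 1 and (H4), the right side has absolute value at most $C(1+|\nabla u|)$. Lemma 2 and Gronwall's lemma give $|\nabla u|\le C$. Hence the right side of (11) is bounded by a constant. By (H3), so are $a$ and $b$.

**Step 3: $\nabla u$ is bounded in $C^{2/3}$.** Since $a$ and $b$ are bounded, (8) holds with $\rho=1$ and a small exponent $\gamma=\beta$. Proposition 4 and (11) give $\|u(t)\|_{C^{1+\beta}}\le C$. By (4), $\|Z(t)\|_{C^\beta}\le C$. By (H1),
$$
[a(t)]_\beta+[b(t)]_\beta\le C.
$$
Therefore (8) also holds with $\gamma=2/3$ and a small $\rho$. So (9) holds with $\gamma=2/3$ for every regular $v$. In particular, (11) gives $\|u(t)\|_{C^{1+2/3}}\le C$.

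**Step 4: higher derivatives.** Put $M_k=1+\sup_t\|u(t)\|_{C^{k+2/3}}$, which is finite because $u$ is regular. We know that $M_1\le C$. Let $k\ge2$ and assume $M_{k-1}\le C$.

By (4), the derivatives of $Z$ of order at most $k-2$ are bounded by $C$. Apply (3), with $\gamma=2/3$ and $\ell=1/M_k$, to the derivatives of $u$ of order $k-1$. This gives
$$
|\nabla^ku|+|\nabla^{k-1}Z|\le CM_k^{1/3}.
$$

Let $\mu$ be a multi-index of length $k$. By the chain rule, $(\partial_t-\mathcal A)\partial^\mu u$ equals $F_u\,\partial^\mu u$ plus finitely many other terms. Each of these is a derivative of $F$, bounded by (H1), times a possibly empty product of derivatives of components of $Z$. The orders in such a product lie between $1$ and $k-1$, and their sum is at most $k$. Since $3(k-1)>k$, at most two factors have order $k-1$. Hence
$$
|(\partial_t-\mathcal A)\partial^\mu u|\le CM_k^{2/3}.
$$
Applying (9) to each $\partial^\mu u$ gives $M_k\le CM_k^{2/3}$. Thus $M_k\le C^3$, which completes the induction. ∎

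## 5. Proof of part (a)

**Solving (10) for fixed $\varepsilon>0$.** This is a semilinear heat equation. The Gaussian semigroup $P_t=e^{\varepsilon t\Delta}$ does not increase any $C^s$ norm. It also satisfies the standard bound
$$
\|P_tg\|_{C^{s+\theta}}\le C\,t^{-\theta/2}\|g\|_{C^s}\qquad(s,\theta\ge0,\ 0<t\le1), \tag{12}
$$
with $C=C(d,\varepsilon,s,\theta)$. By (H1), (4) and the chain rule, the following hold uniformly in $t$:

1. On bounded subsets of $C^{5/4}$, the map $g\mapsto F[g]$ is bounded and Lipschitz into $C^0$.
2. For noninteger $s>0$, it maps bounded subsets of $C^{s+1}$ to bounded subsets of $C^s$.

Consider the map
$$
\Gamma u(t)=P_t\varphi+\int_0^tP_{t-t'}F[u](t')\,dt'
$$
on the set of continuous functions on $[0,\tau]\times\mathbb R^d$ with $\sup_t\|u(t)\|_{C^{5/4}}\le\|\varphi\|_{C^{5/4}}+1$. This set is complete for the norm just written. By property 1 and (12), the integral term has norm and Lipschitz constant at most $C\tau^{3/8}$. So $\Gamma$ has a fixed point $u$ for some $\tau>0$ depending only on $d$, $\varepsilon$, $F$ and an upper bound for $\|\varphi\|_{C^{5/4}}$.

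If $u$ is bounded in $C^{s+1}$ with $s>0$ noninteger, then property 2 and (12) with $\theta=3/2$ show that $u=\Gamma u$ is bounded in $C^{s+3/2}$. Taking $s=\frac14,\frac34,\frac54,\dots$, we see that $u$ and $F[u]$ are bounded in every $C^k$ on the same interval $[0,\tau]$. By Duhamel's formula, $u$ is a regular solution of (10).

The same construction works from any starting time. Proposition 5 bounds $\|u(T)\|_{C^{5/4}}$ independently of $T$, so we can continue in steps of fixed length. We obtain a regular solution $u^\varepsilon$ on $[0,1]$.

**Convergence and uniqueness.** Let $u,\tilde u$ be regular solutions of (10) with the same datum and with parameters $\varepsilon,\tilde\varepsilon\in[0,1]$. Their difference $v=u-\tilde u$ satisfies $v(0)=0$ and
$$
\partial_tv=\varepsilon\Delta v+\bar aLv+\bar b\cdot\nabla v+\bar cv+(\varepsilon-\tilde\varepsilon)\Delta\tilde u.
$$
Here $\bar a,\bar b,\bar c$ are the averages of $F_q,F_w,F_u$ over the segment joining $(\tilde u,\nabla\tilde u,L\tilde u)$ to $(u,\nabla u,Lu)$. By Proposition 5, these coefficients and $\Delta\tilde u$ are bounded independently of $\varepsilon,\tilde\varepsilon$. Lemma 2 and Gronwall's lemma give
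$$
\sup|u-\tilde u|\le C|\varepsilon-\tilde\varepsilon|. \tag{13}
$$

Combine (13) with Proposition 5 and the inequality $\|\nabla g\|_\infty^2\le C\|g\|_\infty\|\nabla^2g\|_\infty$. It follows that, as $\varepsilon\to0$, $u^\varepsilon$ converges in every $C^k$, uniformly in $t$. The limit $u$ solves (1) and satisfies (2). It is regular, so it is Lipschitz in $t$ with values in every $C^k$.

Finally, every solution of (1) in $C([0,1];C_b^\infty)$ is regular, by property 2. So (13) with $\varepsilon=\tilde\varepsilon=0$ gives uniqueness. ∎

## 6. Proof of part (b)

Let $V=\nabla u$. By (11) and (H4),
$$
\partial_tV=aLV+(b\cdot\nabla)V+f,\qquad |f|\le C|V|+h,\qquad h\in L^1\cap L^\infty.
$$
By part (a), $a(t)$ and $b(t)$ are bounded in $C^2$. We show that $V$ stays in $L^p$, and obtain its derivatives by interpolation.

**Integrability of $V$.** Fix $1<p<2$ and put $E=|V|^p$. Then $E$ and $\nabla E$ are bounded, and $\nabla E$ is $(p-1)$-Hölder in $x$, uniformly in $t$. So the integral defining $LE$ converges absolutely and uniformly. Convexity of $|\cdot|^p$ gives $p|V|^{p-2}V\cdot\delta_zV\le\delta_zE$, as in [5]. Together with Young's inequality, this yields
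$$
\partial_tE\le aLE+b\cdot\nabla E+C(E+h^p). \tag{14}
$$

For $R\ge1$ let
$$
N_R(t)=\sup_{y\in\mathbb R^d}\int_{B_R(y)}E(t,x)\,dx,
$$
which is finite and continuous in $t$. The constants below do not depend on $R$ or $y$.

Take a smooth cutoff $0\le\chi\le1$, equal to $1$ on $B_R(y)$ and supported in $B_{2R}(y)$, with $\|\chi\|_{C^2}\le C$. The function $\delta_z(a\chi)$ is bounded by $C\min\{1,|z|^2\}$ and is supported in three balls of radius $2R$. These can be covered by $C(d)$ balls of radius $R$. By Fubini's theorem and a change of variables,
$$
\int\chi aLE\,dx=c_d\int\Big(\int E\,\delta_z(a\chi)\,dx\Big)\frac{dz}{|z|^{d+1}}\le CN_R(t).
$$
Likewise, $\int\chi b\cdot\nabla E=-\int E\operatorname{div}(\chi b)\le CN_R(t)$ and $\int\chi E\le CN_R(t)$.

Multiply (14) by $\chi$, integrate in space and time, and take the supremum over $y$:
$$
N_R(t)\le\|\nabla\varphi\|_{L^p}^p+C\|h\|_{L^p}^p+C\int_0^tN_R(s)\,ds.
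$$
Apply Gronwall's lemma and let $R\to\infty$. We get $\sup_t\|V(t)\|_{L^p}<\infty$ for $1<p<2$. Since $V$ is bounded, this holds for every $p>1$.

**Derivatives and continuity in time.** Let $g=V(t)-V(s)$. We now know that $\|g\|_{L^r}\le C_r$ for every $r>1$, and that $\|g\|_{C^n}\le C_n|t-s|$ for every $n$.

Fix $1<p<\infty$. For $1<r<p$,
$$
\|g\|_{L^p}\le\|g\|_{L^r}^{r/p}\|g\|_\infty^{1-r/p}\le C|t-s|^{1-r/p}.
$$
For $k\ge1$, choose an integer $n>k$ so large that $r=p(1-k/n)>1$. The Gagliardo–Nirenberg inequality [13] gives
$$
\|\nabla^kg\|_{L^p}\le C\|g\|_{L^r}^{1-k/n}\|\nabla^ng\|_\infty^{k/n}\le C|t-s|^{k/n}.
$$
Since $V(0)=\nabla\varphi$ lies in every $W^{k,p}$, we conclude that $V\in C([0,1];W^{k,p})$ for all $k\ge0$ and $1<p<\infty$. With part (a), this gives $u\in C([0,1];\mathbb U^\infty)$. ∎
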